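\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theo]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\lsl}{\mathrm{sl}}
\newcommand{\lso}{\mathrm{so}}
\newcommand{\lsp}{\mathrm{sp}}
\newcommand{\tA}{\mathsf{A}}
\newcommand{\tC}{\mathsf{C}}
\newcommand{\tO}{\mathsf{O}}
\DeclareMathOperator{\tr}{tr}

\title{A short proof of the embedding theorem\\ for diagonal Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Markouski's criterion for one
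diagonal locally simple Lie algebra to embed into another. Two traces take
the place of the branching rules. We also correct two subcases of the
original statement.

Key words (2020 MSC): 17B05 and 17B65.
\end{abstract}

\section{Introduction}

An inclusion of classical simple Lie algebras is \emph{diagonal} if the
natural module of the larger algebra is a sum of natural, conatural and
trivial modules over the smaller one. By a \emph{diagonal Lie algebra} we
mean the infinite-dimensional union of a chain of such inclusions. The first
examples are the \emph{finitary} algebras $\lsl(\infty)$, $\lso(\infty)$ and
$\lsp(\infty)$. The general theory is due to A.~Baranov \cite{B1}, \cite{B2},
and the isomorphism problem was solved by A.~Baranov and A.~Zhilinskii
\cite{BZ}.

The study of simple subalgebras goes back to A.~Malcev \cite{Mal} and
E.~Dynkin \cite{D}, and was extended to the finitary algebras by I.~Dimitrov
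and I.~Penkov \cite{DP}. By a result of Baranov (see
\cite[Proposition~2.1]{M}), the infinite-dimensional locally simple
subalgebras of a diagonal Lie algebra are again diagonal. To list them up to
isomorphism one must therefore decide when one diagonal Lie algebra embeds
into another. This is the subject of the main theorem of S.~Markouski
\cite[Theorem~3.11]{M}. His proof, the only one we know of, uses the
Gelfand--Tsetlin and Littlewood--Richardson rules, estimates of Casimir
eigenvalues, an infinite sequence of Vandermonde systems, and the
classification in \cite{BZ}.

Here we prove the theorem using only linear algebra and the basic facts about
weights. The main point is that, along a diagonal inclusion with $s$
non-trivial summands, a certain quadratic trace is multiplied by $s$ and a
certain quartic trace by $s^2$, and that the quartic trace vanishes only on
diagonal modules. This treats all classical types at once. The statement in
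\cite{M} is incorrect in two subcases, where one algebra is one-sided and the
other is strongly non-symmetric (Example~\ref{ex}). Theorem~\ref{main} covers
all pairs of diagonal Lie algebras. It corrects these two subcases and agrees
with \cite{M} in all others.

\section{Preliminaries}

We work over $\CC$, and all modules are finite dimensional. We write $xM$ for
the sum of $x$ copies of $M$, and $M\equiv N$ if $M$ and $N$ become isomorphic
when their trivial summands are removed. The algebras $\lsl(V)$, $\lsp(V)$,
$\lso(V)$ have \emph{type} $\tA$, $\tC$, $\tO$ respectively. A module $M$ over
one of them is \emph{diagonal} if $M\equiv xV\oplus yV^*$ for some $x,y$.

We first recall the invariants of \cite{BZ}. Every diagonal Lie algebra is a
union $\fs=\bigcup_{i\ge1}\fs_i$ of classical algebras of a single type $X$,
whose natural modules $V_i$ have dimensions $n_i\to\infty$ and satisfy
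\[
V_{i+1}\downarrow\fs_i\equiv l_iV_i\oplus r_iV_i^*,\qquad
l_i\ge r_i,\qquad r_i=0\ \text{ if } X\ne\tA .
\]
We fix such an exhaustion and put $s_i=l_i+r_i$, $c_i=l_i-r_i$,
\[
a_i=n_1s_1\cdots s_{i-1},\qquad b_i=n_1c_1\cdots c_{i-1},\qquad
\delta_i=\frac{a_i}{n_i},\qquad \sigma_i=\frac{b_i}{a_i}.
\]
The sequences $\delta_i$ and $\sigma_i$ start at $1$ and do not increase. Let
$\delta$ and $\sigma$ be their limits. The algebra $\fs$ is \emph{pure} if
$\delta_i$ stabilizes, \emph{sparse} if $\delta=0$, and \emph{dense}
otherwise.

A \emph{Steinitz number} is a formal product $\Pi=\prod_p p^{v_p(\Pi)}$ over
the primes, with exponents in $\{0,1,\dots,\infty\}$. It is \emph{finite} if
it is an ordinary integer. Define Steinitz numbers
\[
S=n_1s_1s_2\cdots,\qquad C=n_1c_1c_2\cdots .
\]
If $S$ is finite, then almost all $s_i$ equal $1$ and $\fs$ is finitary.

We need $b_i$, $\sigma$ and $C$ only when $v_2(S)<\infty$. Then almost all
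$s_i$ and $c_i$ are odd, and we assume, as in \cite{M}, that the exhaustion
starts late enough for all $c_i$ to be positive. In this situation $\fs$ is
\emph{one-sided} if $\sigma_i$ stabilizes (and we then assume that all $r_i$
vanish), \emph{weakly non-symmetric} if $\sigma=0$, and \emph{strongly
non-symmetric} otherwise.

Throughout, $\fs'=\bigcup_k\fs'_k$ is a second diagonal Lie algebra, and its
data carry primes. A statement holds \emph{for $k\gg i$} if it holds for every
sufficiently large $i$ and all $k$ beyond a bound depending on $i$.

\medskip
The next two lemmas compare the invariants of $\fs$ and $\fs'$. For Steinitz
numbers $\Pi,\Pi'$, let $P,P'$ be their quotients by
$\mathrm{GCD}(\Pi,\Pi')$, with the convention $\infty-\infty=0$ for exponents.
These quotients are denoted by $R,R'$ for the pair $(S,S')$ and by $B,B'$ for
the pair $(C,C')$. We call $(\Pi,\Pi')$ \emph{tight} if $P$ and $P'$ are
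finite and $\mathrm{GCD}(\Pi,\Pi')$ has no infinite exponent. Let $\QQ(\Pi)$
be the group of rationals whose denominator divides $\Pi$, and put
\[
H(\Pi,\Pi')=\{\alpha\in\QQ:\ \alpha\,\QQ(\Pi)\subset\QQ(\Pi')\}.
\]
Thus $\alpha\in H(S,S')$ means that $\alpha a'_k/a_i\in\ZZ$ for $k\gg i$. The
groups $H(C,C')$ and $H(S^2,S')$ are described in the same way by $b'_k/b_i$
and $a'_k/a_i^2$.

\begin{lemma}\label{arith}
The group $H(\Pi,\Pi')$ is zero if $P$ is infinite, equals $\frac{P}{P'}\ZZ$
if $(\Pi,\Pi')$ is tight, and is dense in $\RR$ otherwise.
\end{lemma}
\begin{proof}
A rational $\alpha\ne0$ lies in the group exactly when
$v_p(\alpha)+v_p(\Pi')\ge v_p(\Pi)$ for all $p$. This forces $P$ to divide the
numerator of $\alpha$. For finite $P$ it says that $\alpha/P\in\QQ(P'D)$,
where $D$ is the product of all $p^\infty$ dividing $\mathrm{GCD}(\Pi,\Pi')$.
Finally, $P'D$ is finite exactly when the pair is tight.
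\end{proof}

For $\alpha>0$ we write $\alpha\delta'\preceq\delta$ if
$\alpha\delta'_k\le\delta_i$ for $k\gg i$, and we define
$\alpha\sigma'\preceq\sigma$ likewise.

\begin{lemma}\label{ineq}
We have $\alpha\delta'\preceq\delta$ if and only if $\alpha\delta'\le\delta$,
with strict inequality when $\fs$ is pure and $\fs'$ is dense. We have
$\alpha\sigma'\preceq\sigma$ if and only if $\alpha\sigma'\le\sigma$, with
strict inequality when $\fs$ is one-sided and $\fs'$ is strongly
non-symmetric.
\end{lemma}
\begin{proof}
The inequality $\alpha\delta'\le\delta$ is clearly necessary; assume it and
fix $i$. If $\alpha\delta'<\delta_i$, then $\alpha\delta'_k\le\delta_i$ for
large $k$. Otherwise $\alpha\delta'=\delta=\delta_i>0$. Then $\fs$ is pure,
$\fs'$ is not sparse, and $\alpha\delta'_k\le\delta_i$ holds for large $k$
exactly when $\fs'$ is pure. The same argument applies to $\sigma$.
\end{proof}

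We now translate embeddings into modules. A \emph{system} is a family of
non-trivial $\fs_i$-modules $M_{ik}$, defined for $k\gg i$, such that for
$k\gg i$:
\begin{itemize}
\item[(S1)] $M_{i+1,k}\downarrow\fs_i\equiv M_{ik}$ and
$M_{i,k+1}\equiv l'_kM_{ik}\oplus r'_kM_{ik}^*$;
\item[(S2)] $\dim M_{ik}\le n'_k$;
\item[(S3)] if $X'=\tO$ (resp.\ $\tC$), then $M_{ik}$ has an invariant
non-degenerate symmetric (resp.\ alternating) form.
\end{itemize}
Note that every module of the form $N\oplus N^*$ satisfies (S3). The following
lemma is the usual intertwining argument, cf.\ \cite[Lemma~2.6]{BZ}; the
conjugacy statement in its proof is classical \cite{Mal}.

\begin{lemma}\label{glue}
If $\fs\subset\fs'$, then the modules $V'_k\downarrow\fs_i$ form a system.
Conversely, if a system exists, then $\fs$ embeds into $\fs'$.
\end{lemma}
\begin{proof}
The first claim is clear. Given a system, choose an increasing sequence $k_i$
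such that (S1)--(S3) hold for large $i$ and $k\ge k_i$. By (S2) and (S3),
adding a trivial module to $M_{ik_i}$ gives an embedding
$\theta_i:\fs_i\to\fs'_{k_i}$. Let $k=k_{i+1}$. By (S1), the maps $\theta_i$
and $\theta_{i+1}|_{\fs_i}$ define isomorphic $\fs_i$-module structures on
$V'_k$. So there is $g\in\mathrm{GL}(V'_k)$ with
$g\theta_{i+1}(x)g^{-1}=\theta_i(x)$ for all $x\in\fs_i$.

If $X'\ne\tA$, we may take $g$ to be an isometry. Indeed, if $g^\dagger$ is
the adjoint of $g$, then $g^\dagger g$ commutes with $\theta_{i+1}(\fs_i)$. It
has a square root $w$ which is a polynomial in $g^\dagger g$, and we replace
$g$ by the isometry $gw^{-1}$. In all types, then, conjugation by $g$
preserves $\fs'_k$, and $g\theta_{i+1}g^{-1}$ extends $\theta_i$. Making these
replacements successively, we obtain an embedding of $\fs$.
\end{proof}

For diagonal modules $M_{ik}=x_{ik}V_i\oplus y_{ik}V_i^*$ the conditions become
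numerical, as in \cite{BZ}. Restriction from $\fs_{i+1}$ to $\fs_i$ multiplies
$x+y$ by $s_i$ and $x-y$ by $c_i$. The operation
$M\mapsto l'_kM\oplus r'_kM^*$ multiplies them by $s'_k$ and $c'_k$. Hence,
when all $c_i$ and $c'_k$ are positive, (S1) says that there are constants
$\alpha,\beta$ with
\begin{equation}\label{xy}
x_{ik}+y_{ik}=\alpha\,\frac{a'_k}{a_i},\qquad
x_{ik}-y_{ik}=\beta\,\frac{b'_k}{b_i}\qquad(k\gg i).
\end{equation}
The second equation is omitted if $X\ne\tA$, since then $V_i\cong V_i^*$. Given
the first equation, (S2) says that $\alpha\delta'\preceq\delta$.

\medskip
Finally, we introduce the elements whose traces will be used. Let $\fg$ be
$\lsl(V)$, $\lsp(V)$ or $\lso(V)$, with $n=\dim V\ge9$. A \emph{frame} is a
tuple $(h_1,\dots,h_m)$ in $\fg$ such that, as operators on $V$, each $h_u$ is
diagonalizable with eigenvalues $1,-1,0,\dots,0$, and $h_uh_v=0$ for $u\ne v$.
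Equivalently,
\[
V=\langle e_1,f_1\rangle\oplus\dots\oplus\langle e_m,f_m\rangle\oplus U,
\]
where $h_ue_u=e_u$, $h_uf_u=-f_u$, and $h_u$ kills the other summands; in types
$\tC$ and $\tO$ the sum is orthogonal and the $(e_u,f_u)$ are hyperbolic pairs.
Every frame extends to one of length $\lfloor n/2\rfloor$. Permuting, negating
or deleting members of a frame gives a frame. We need two more facts.
\begin{itemize}
\item[(F1)] On any $\fg$-module the members of a frame are simultaneously
diagonalizable, with eigenvalues in $\frac12\ZZ$. All frames of a given length
$m<n/2$ have the same joint eigenvalues, counted with multiplicity.
\item[(F2)] Let $(h_u)$ be a frame in $\fs_i$, let $j\ge i$, and put
$s=a_j/a_i$. Then $h_u=h_{u1}+\dots+h_{us}$, where all the $h_{uv}$ together
form a frame in $\fs_j$.
\end{itemize}
For (F1), note that the $2h_u$ lie in the coroot lattice of a Cartan
subalgebra. Two frames of length $m<n/2$ are conjugate under the connected
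group $\mathrm{SL}(V)$, $\mathrm{Sp}(V)$ or $\mathrm{SO}(V)$: match the two
decompositions of $V$, and adjust the determinant on $U\ne0$. For (F2), note
that on $V_j$ we still have $h_uh_v=0$, and that the non-zero eigenvalues of
$h_u$ are $1$ and $-1$, each of multiplicity $s$. Choose bases of these two
eigenspaces, dual to each other in types $\tC$ and $\tO$. They supply the
required pairs of vectors.

\begin{lemma}\label{quartic}
Let $(h_1,h_2)$ be a frame in $\fg$ and $W$ a $\fg$-module. If
$\tr_W(h_1^2h_2^2)=0$, then $W$ is diagonal.
\end{lemma}
\begin{proof}
Write weights in the standard coordinates, $\mu=\sum\mu_u\varepsilon_u$. By
(F1) we may choose the frame so that $(\mu(h_1),\mu(h_2))$ is $(\mu_1,\mu_2)$
in types $\tC$ and $\tO$, and $(\mu_1-\mu_{n-1},\mu_2-\mu_n)$ in type $\tA$.
The trace is a sum of squares of real numbers, so $\mu(h_1)\mu(h_2)=0$ for
every weight $\mu$ of $W$. We may assume that $W$ is simple. Its highest
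weight is dominant, and so equals $t\varepsilon_1$ or, in type $\tA$,
$-t\varepsilon_n$, with $t\in\ZZ_{\ge0}$. Passing to $W^*$ if necessary, assume
it is $t\varepsilon_1$. If $t\ge2$, then $\mu=(t-1)\varepsilon_1+\varepsilon_2$
is a weight of $W$ with $\mu(h_1)\mu(h_2)=t-1\ne0$. Hence $t\le1$.
\end{proof}

\section{Classification of embeddable pairs of diagonal Lie algebras}

We begin with two constructions of embeddings. The first uses exterior powers,
an idea of Dimitrov, with multiplicities obeying Pascal's rule as in
\cite[Proposition~3.1]{M}. We obtain the multiplicities as integrals, in the
manner familiar from Hausdorff's moment problem (see \cite{GP}).

\begin{lemma}\label{pascal}
Every dense subgroup $G\subset\RR$ contains positive numbers $g_{ij}$,
$0\le j\le i$, such that $g_{ij}=g_{i+1,j}+g_{i+1,j+1}$ and
$\sum_j\binom ij g_{ij}\le\frac12$.
\end{lemma}
\begin{proof}
All integrals are over $[0,1]$. Let $L_i$ be the Legendre polynomial of degree
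$i$ for this interval, so that $\int t^jL_i\,dt$ vanishes for $j<i$ but not for
$j=i$. Let $F_0$ be a constant in $G\cap(0,\frac12]$. Define
$F_i=F_{i-1}+\eta_iL_i$ inductively, using density to choose $\eta_i$ such that
$\int t^iF_i\,dt\in G$ and so small that $F_i$ is still positive on $[0,1]$.
This step does not change the moments of order less than $i$, so
$\int t^jF_i\,dt\in G$ for all $j\le i$. Therefore
\[
g_{ij}=\int t^j(1-t)^{i-j}F_i\,dt
\]
is a positive element of $G$. Moreover,
$g_{i+1,j}+g_{i+1,j+1}=\int t^j(1-t)^{i-j}F_{i+1}\,dt=g_{ij}$ and
$\sum_j\binom ijg_{ij}=\int F_i\,dt=F_0$.
\end{proof}

\begin{prop}\label{finitary}
The algebra $\lsl(\infty)$ embeds into every diagonal Lie algebra $\fs'$.
\end{prop}
\begin{proof}
Take $\fs_i=\lsl(i)$. By Lemma~\ref{glue} it suffices to find a system. If $S'$
is finite, then $M_{ik}=\CC^i\oplus(\CC^i)^*$ is one. Otherwise apply
Lemma~\ref{pascal} to $G=\QQ(S')$. For $k\gg i$ the numbers $a'_kg_{ij}$ are
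integers, and we put
\[
N_{ik}=\bigoplus_{j=0}^i a'_kg_{ij}\,\Lambda^j\CC^i .
\]
Since $\Lambda^j\CC^{i+1}\downarrow\lsl(i)\cong
\Lambda^j\CC^i\oplus\Lambda^{j-1}\CC^i$, we have
$N_{i+1,k}\downarrow\lsl(i)\cong N_{ik}$. Also $N_{i,k+1}\cong s'_kN_{ik}$ and
$2\dim N_{ik}\le a'_k\le n'_k$. Hence $M_{ik}=N_{ik}\oplus N_{ik}^*$ is a
system.
\end{proof}

\begin{prop}\label{double}
If $2\alpha\delta'\preceq\delta$ for some positive $\alpha\in H(S,S')$, then
$\fs$ embeds into $\fs'$.
\end{prop}
\begin{proof}
The modules $M_{ik}=(\alpha a'_k/a_i)(V_i\oplus V_i^*)$ form a system.
\end{proof}

We turn to the obstructions. The next proposition replaces statements
3.5--3.9 of \cite{M}.

\begin{prop}\label{obstr}
Let $\fs\subset\fs'$, with $S$ infinite.
\begin{itemize}
\item[(i)] $R$ is finite.
\item[(ii)] If $(S,S')$ is tight, then $V'_k\downarrow\fs_i$ is diagonal for
$k\gg i$.
\item[(iii)] If $\fs$ is sparse, then so is $\fs'$.
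\end{itemize}
\end{prop}
\begin{proof}
Whenever $n_i\ge9$ and $\fs_i\subset\fs'_k$, choose a frame $(h_1,h_2)$ in
$\fs_i$ and put
\[
I_{ik}=\tr_{V'_k}(h_1^2),\qquad J_{ik}=\tr_{V'_k}(h_1^2h_2^2).
\]
By (F1) these numbers do not depend on the frame, $4I_{ik}$ is a positive
integer, and $16J_{ik}$ is an integer. Both monomials have even degree, so
their traces on a module and on its dual agree. Hence
\[
I_{i,k+1}=s'_kI_{ik},\qquad J_{i,k+1}=s'_kJ_{ik}.
\]
Next, use (F2) to write $h_1=\sum_uh_{1u}$ and $h_2=\sum_vh_{2v}$ in
$\fs_{i+1}$, each sum having $s_i$ terms, and expand $h_1^2$ and $h_1^2h_2^2$.
Each resulting monomial involves a frame of length at most $4<n_{i+1}/2$. If
some member occurs with exponent $1$, then the trace of the monomial is zero,
because by (F1) it is unchanged when that member is negated. There remain the
$s_i$ monomials $h_{1u}^2$ and the $s_i^2$ monomials $h_{1u}^2h_{2v}^2$. So for
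$k\gg i$
\[
I_{ik}=s_iI_{i+1,k},\qquad J_{ik}=s_i^2J_{i+1,k}.
\]
Consequently there are constants $\kappa>0$ and $\gamma$ such that, for
$k\gg i$,
\begin{equation}\label{IJ}
I_{ik}=\kappa\,\frac{a'_k}{a_i},\qquad J_{ik}=\gamma\,\frac{a'_k}{a_i^2}.
\end{equation}
By integrality, $4\kappa\in H(S,S')$ and $16\gamma\in H(S^2,S')$.

(i) Since $H(S,S')\ne0$, this follows from Lemma~\ref{arith}.

(ii) As $S$ is infinite and $(S,S')$ is tight, infinitely many primes satisfy
$0<v_p(S)=v_p(S')<\infty$. Thus $H(S^2,S')=0$ by Lemma~\ref{arith}. So
$J_{ik}=0$, and Lemma~\ref{quartic} applies.

(iii) Fix $i_0$ with $n_{i_0}\ge9$, and a frame $(h)$ of length one in
$\fs_{i_0}$. The largest absolute value $d$ of an eigenvalue of $h$ on $V'_k$
is the same for all large $k$. Let $i$ be so large that $s=a_i/a_{i_0}>2d$;
note that $s\le n_i/9$. By (F2), $h=h_1+\dots+h_s$ for some frame
$(h_1,\dots,h_m)$ in $\fs_i$ of length $m=\lfloor n_i/2\rfloor$.

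Let $(\mu_1,\dots,\mu_m)$ be a joint eigenvalue of this frame on $V'_k$. By
(F1), every signed sum of $s$ distinct members of the frame has the same
eigenvalues as $h$. So any $s$ of the numbers $|\mu_u|$ add up to at most $d$.
The non-zero ones are at least $\frac12$ and $s>2d$, so fewer than $s$ of them
are non-zero. Hence $\sum_u|\mu_u|\le d$ and $\sum_u\mu_u^2\le d^2$. Summing
over an eigenbasis of $V'_k$ gives $mI_{ik}\le d^2n'_k$. By \eqref{IJ} and
$m\ge n_i/3$, we obtain $\kappa\delta'_k\le3d^2\delta_i$ for $k\gg i$. In the
limit, $\kappa\delta'\le3d^2\delta$.
\end{proof}

\textbf{Remark.} Up to normalization, $I_{ik}$ is the Dynkin index \cite{D}.
Its use in (i), and the plan in (iii) of bounding it by bounding the weights,
come from \cite{M}. The trace $J_{ik}$ is a variant of the fourth-order index
of \cite{PSW}. The factors $s$ and $s^2$ also appear as eigenvalues of
branching matrices in \cite{HS}.

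\medskip
Once embeddings are known to be diagonal, the tight case is a matter of parity.

\begin{prop}\label{tight}
Let $S$ be infinite, let $(S,S')$ be tight, and put $\rho=R/R'$. Set
$\epsilon=1$ if one of the following holds, and $\epsilon=2$ otherwise:
\begin{itemize}
\item[(a)] $X\ne\tA$ and $X'\in\{X,\tA\}$;
\item[(b)] $X=X'=\tA$, and $(\beta/\rho)\sigma'\preceq\sigma$ for some positive
$\beta\in H(C,C')$.
\end{itemize}
Then $\fs$ embeds into $\fs'$ if and only if
$\epsilon\rho\delta'\preceq\delta$.
\end{prop}
\begin{proof}
Almost all of the $s_i,c_i,s'_k,c'_k$ are odd, so the $2$-adic valuations of
$a'_k/a_i$ and $b'_k/b_i$ are constant for $k\gg i$. By Lemma~\ref{arith},
$H(S,S')=\rho\ZZ$. As this group does not contain $\rho/2$, the integers
$q_{ik}=\rho a'_k/a_i$ are odd for $k\gg i$.

Suppose that $\fs\subset\fs'$. By Proposition~\ref{obstr}(ii),
$V'_k\downarrow\fs_i\equiv x_{ik}V_i\oplus y_{ik}V_i^*$ for $k\gg i$. Then
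\eqref{xy} holds, $\alpha$ is a positive element of $\rho\ZZ$, and
$\alpha\delta'\preceq\delta$. So it is enough to show that $\alpha=\rho$
implies $\epsilon=1$. Let $\alpha=\rho$, so that $x_{ik}+y_{ik}=q_{ik}$ is odd.
If $X=\tA\ne X'$, then self-duality of $V'_k$ gives $x_{ik}=y_{ik}$, which is
impossible. If $\{X,X'\}=\{\tC,\tO\}$, then the forms on $V_i$ and $V'_k$
induce a non-degenerate alternating form on the $q_{ik}$-dimensional space
$\mathrm{Hom}_{\fs_i}(V_i,V'_k)$, which is also impossible. So either (a) holds
or $X=X'=\tA$. In the latter case $x_{ik}-y_{ik}$ is an odd integer, so the
constant $\beta$ in \eqref{xy} is a non-zero element of $H(C,C')$. The
inequality $|x_{ik}-y_{ik}|\le q_{ik}$ reads
$|\beta|\sigma'_k\le\rho\sigma_i$, and (b) holds.

Conversely, let $\epsilon\rho\delta'\preceq\delta$. If $\epsilon=2$, apply
Proposition~\ref{double}. In case (a), the modules $q_{ik}V_i$ form a system.
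In case (b), divide $\beta$ by a power of $2$ so that the integers
$t_{ik}=\beta b'_k/b_i$ become odd for $k\gg i$. The inequality in (b)
persists, and says that $t_{ik}\le q_{ik}$. By \eqref{xy}, the modules
\[
\frac{q_{ik}+t_{ik}}2\,V_i\ \oplus\ \frac{q_{ik}-t_{ik}}2\,V_i^*
\]
form a system.
\end{proof}

These propositions combine to give the classification. Our $R,R',B,B'$ are
denoted by $R_1,R_2,B_1,B_2$ in \cite{M}.

\begin{theo}\label{main}
\begin{itemize}
\item[a)] Each of $\lsl(\infty)$, $\lso(\infty)$, $\lsp(\infty)$ embeds into
every diagonal Lie algebra. No non-finitary diagonal Lie algebra embeds into
any of these three.

\item[b)] Let $\fs$ and $\fs'$ be non-finitary diagonal Lie algebras. Then
$\fs$ embeds into $\fs'$ if and only if conditions 1)--3) are satisfied.
\begin{itemize}
\item[1)] $R$ is finite.
\item[2)] If $\fs$ is sparse, then $\fs'$ is sparse.
\item[3)] If neither algebra is sparse and $(S,S')$ is tight, then
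$\epsilon\frac{R}{\delta}\le\frac{R'}{\delta'}$, with strict inequality when
$\fs$ is pure and $\fs'$ is dense. Here $\epsilon=1$ in the following cases,
and $\epsilon=2$ in all others:
\begin{itemize}
\item[3.1)] $(X,X')$ is $(\tC,\tC)$, $(\tO,\tO)$, $(\tC,\tA)$ or $(\tO,\tA)$;
\item[3.2)] $X=X'=\tA$, $B$ is finite, and $\sigma'=0$;
\item[3.3)] $X=X'=\tA$, $B$ is finite, $\sigma,\sigma'>0$, and $(C,C')$ is not
tight;
\item[3.4)] $X=X'=\tA$, $\sigma,\sigma'>0$, $(C,C')$ is tight, and
$\frac{R\sigma}{B}\ge\frac{R'\sigma'}{B'}$, with strict inequality when $\fs$
is one-sided and $\fs'$ is not.
\end{itemize}
\end{itemize}
\end{itemize}
\end{theo}
\begin{proof}
a) The first claim follows from Proposition~\ref{finitary}, because
$\lso(\infty)$ and $\lsp(\infty)$ lie in $\lsl(\infty)$. For the second, $S$ is
infinite, while $S'$ is finite for the standard exhaustion of the target. So
$R$ is infinite, and Proposition~\ref{obstr}(i) excludes an embedding.

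b) Conditions 1) and 2) are necessary by Proposition~\ref{obstr}, so assume
them. We use Lemmas~\ref{arith} and~\ref{ineq} throughout. If $\fs'$ is sparse,
then Proposition~\ref{double} applies with any positive $\alpha\in H(S,S')$.
Otherwise $\delta,\delta'>0$. If $(S,S')$ is not tight, then $H(S,S')$ is
dense, and Proposition~\ref{double} applies with a small $\alpha$.

If $(S,S')$ is tight, then the criterion of Proposition~\ref{tight} is the
inequality in 3), and it remains to compare the two definitions of $\epsilon$.
Case (a) is 3.1). Case (b) requires $B$ to be finite; assume this. If
$\sigma'=0$, then any positive $\beta\in H(C,C')$ works, which is 3.2). If
$\sigma'>0$, then (b) requires $\sigma>0$. In that case a small $\beta$ works
when $(C,C')$ is not tight, which is 3.3). When $(C,C')$ is tight, the least
available $\beta$ is $B/B'$, which gives 3.4).
\end{proof}

\textbf{Remark.} If $X=X'=\tA$ and both algebras are one-sided, then $C=S$,
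$C'=S'$ and $\sigma=\sigma'=1$, so 3.4) holds. With this observed, our list for
$\epsilon$ coincides with that of \cite[Theorem~3.11]{M}, except in two
subcases with $X=X'=\tA$.
\begin{itemize}
\item For $\fs$ one-sided and $\fs'$ strongly non-symmetric, \cite{M} asserts
that $\epsilon=1$ whenever $B$ is finite. The proof of Lemma~3.2(ii) there
changes finitely many signatures of $\fs$, but afterwards still uses
$\sigma_i=1$.
\item For $\fs$ strongly non-symmetric and $\fs'$ one-sided, \cite{M} asserts
that $\epsilon=2$ always. For finite $B$ this case is missing from
Lemma~3.10(ii) there.
\end{itemize}
One pair of algebras refutes both assertions.

\begin{example}\label{ex}
For $i\ge0$ put $u_i=2\prod_{j<i}u_jw_j-1$ and $w_i=2u_i+1$, so that
$(u_0,w_0)=(1,3)$ and $(u_1,w_1)=(5,11)$. These numbers are odd. They are
pairwise coprime, since $u_i$ and $w_i$ are coprime and are congruent to $-1$
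modulo all earlier terms. For $i\ge1$ let
\[
s_i=w_{i-1}u_i,\qquad c_i=u_{i-1}w_i .
\]
Then $s_i-c_i=u_i-u_{i-1}>0$, and
$\prod_{j\le i}c_j/s_j=w_i/(3u_i)$ tends to $2/3$. Let $\fp$ and $\ft$ be the
pure algebras of type $\tA$ with $n_1=9$ and $n_{i+1}=s_in_i$, where
$(l_i,r_i)$ is $(s_i,0)$ for $\fp$ and
$\bigl(\frac{s_i+c_i}2,\frac{s_i-c_i}2\bigr)$ for $\ft$. The Steinitz number
$\Pi=9\prod_{i\ge1}u_iw_i$ has no infinite exponent, and the invariants are
\[
\begin{array}{c|ccccl}
 & S & \delta & C & \sigma & \\ \hline
\fp & 3\Pi & 1 & 3\Pi & 1 & \text{one-sided,}\\
\ft & 3\Pi & 1 & \Pi & 2/3 & \text{strongly non-symmetric.}
\end{array}
\]
In either direction $R=R'=1$, so an embedding exists exactly when
$\epsilon=1$, and this is decided by 3.4). For $\ft\to\fp$ the condition is
$\frac23\ge\frac13$, and for $\fp\to\ft$ it is $\frac13>\frac23$. Thus $\ft$
embeds into $\fp$, and $\fp$ does not embed into $\ft$. The statement in
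\cite{M} gives the opposite answer in both directions.

The first embedding can also be checked directly. Map $\ft_i$ into $\fp_{i+1}$
by the module $xV_i\oplus yV_i^*$ with $x+y=s_i$ and $x-y=u_{i-1}u_i$. Both
resulting maps $\ft_i\to\fp_{i+2}$ have $x+y=s_is_{i+1}$ and
$x-y=u_{i-1}u_iu_{i+1}w_i$.
\end{example}

\end{document}
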